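\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cT}{\mathcal T}

\title{Degrees in minimal spanning trees of regular graphs:\\ second moments and negative correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in the minimal spanning tree of any finite, connected, regular graph, the degree of a uniformly chosen vertex has second moment less than $32$. This settles the minimal spanning tree version of a question of Nachmias and Peres. When the degree of the graph tends to infinity, the possible limits of the second moment are exactly the points of $[10-4\zeta(3),\,11-4\zeta(3)]$. In particular, the bound $6$ that holds for uniform spanning trees fails for minimal ones. We also prove that adjacent edges are negatively correlated on every edge-transitive regular graph of large degree, with correlation ratio tending to $2-\zeta(3)$.
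\end{abstract}

\section{Introduction and main results}

A local limit theorem describes a random tree near a typical vertex. It ignores rare vertices of very large degree, and such vertices can carry a positive share of the second moment of the degree. This moment counts the pairs of adjacent edges in the tree, so it also records how such edges are correlated. We study both matters for minimal spanning trees.

All graphs in this paper are finite and simple. Given a connected graph $G=(V,E)$, let $(U_e)_{e\in E}$ be independent weights, uniform on $(0,1)$. The \emph{minimal spanning tree} (MST) $\cT$ is the spanning tree of least total weight. We write $D_v$ for the degree of $v$ in $\cT$, and $X$ for a uniform vertex independent of the weights. Two constants will recur:
\[
w:=8-4\zeta(3)\approx3.1918,\qquad \kappa:=2+w=10-4\zeta(3)\approx 5.1918 .
\]

\subsection{The second moment of the degree}

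Nachmias and Peres \cite[Section 7.2]{NP} asked whether the degree of a uniform vertex in the \emph{uniform} spanning tree has bounded second moment over all connected regular graphs. Tang and Zhang \cite{TZ} showed that it does, and that the best bound is $6$. Their proofs use Kirchhoff's formula and the negative correlation of edges. The MST has no such formula, and its edges can be positively correlated \cite[Section 5]{LPS}.

For the MST, the second moment is understood on complete graphs. Aldous \cite{Aldous} found the limiting degree distribution, whose second moment is $\kappa$ \cite{TZ}. Gupta \cite{Gupta} and Makowiec \cite{Mak} proved that $\bbE[D_X^2]\to\kappa$ on $K_n$. Nachmias and Tang \cite{NT} showed that the local limit is the same along all sequences of regular graphs of diverging degree. This gives $\liminf\bbE[D_X^2]\ge\kappa$, but no upper bound. Our first theorem answers the question of Nachmias and Peres with the MST in place of the uniform spanning tree.

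\begin{theorem}\label{thm:bounded}
Every connected regular graph satisfies $\bbE[D_X^2]<32$.
\end{theorem}

Our second theorem gives the optimal constants for large degree.

\begin{theorem}\label{thm:sharp}
As $d\to\infty$, uniformly over connected $d$-regular graphs,
\begin{equation}\label{eq:sharp}
10-4\zeta(3)-o(1)\le \bbE[D_X^2]\le 11-4\zeta(3)+o(1).
\end{equation}
Every point of $[10-4\zeta(3),11-4\zeta(3)]$ is the limit of $\bbE[D_X^2]$ along some sequence of connected regular graphs with degrees tending to infinity.
\end{theorem}

No expansion or symmetry is assumed, and the number of vertices may be arbitrarily large compared with $d$.

\subsection{Negative correlation of adjacent edges}

Distinct edges $e,f$ are \emph{negatively correlated} if the ratio
\[
\rho(e,f):=\frac{\bbP[e,f\in\cT]}{\bbP[e\in\cT]\,\bbP[f\in\cT]}
\]
is at most $1$. Tang and Zhang \cite{TZ} proved this for non-adjacent edges of large complete graphs. Gupta \cite{Gupta} proved it for all pairs in every complete graph, and showed that $\rho\le8$ on all graphs. For adjacent edges we show that little of the structure of $K_n$ is needed. It suffices that neither edge is much more likely than an average edge.

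\begin{theorem}\label{thm:NC}
For every $\varepsilon>0$ there are $\delta>0$ and $d_0$ with the following property. Let $e,f$ be adjacent edges of a connected $d$-regular graph with $d\ge d_0$. If $\bbP[e\in\cT]$ and $\bbP[f\in\cT]$ are at most $(2+\delta)/d$, then
\[
\big|\rho(e,f)-(2-\zeta(3))\big|<\varepsilon .
\]
\end{theorem}

Since $2-\zeta(3)\approx0.798$, this has the following consequences.

\begin{corollary}\label{cor:NC}
\begin{enumerate}
\item[(1)] There is $d_0$ such that, in every connected edge-transitive $d$-regular graph with $d\ge d_0$, all pairs of adjacent edges are negatively correlated. On such graphs $\bbE[D_X^2]\to10-4\zeta(3)$ as $d\to\infty$.
\item[(2)] In an arbitrary connected $d$-regular graph, the proportion of pairs of adjacent edges that are not negatively correlated tends to $0$ as $d\to\infty$, uniformly in the graph.
\end{enumerate}
\end{corollary}

\begin{remark}
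Part (1) applies to hypercubes, to the tori $\mathbb Z_m^r$ with $r$ large and $m\ge3$ arbitrary, and to $K_{r,r}$. Together with the non-adjacent case \cite[Remark 1.2]{TZ}, it shows that all pairs of edges of $K_{r,r}$ are negatively correlated when $r$ is large.
\end{remark}

\subsection{Proof ideas and paper organization}

Each edge of $\cT$ joins two clusters when Kruskal's algorithm inserts it. We classify the edges by the size of the smaller cluster.

\medskip
\noindent\textbf{A bound for all degrees.}
Let $G$ be $d$-regular with $n$ vertices. Fewer than $n/k$ edges join two clusters of size at least $k$. They form a forest, so the sum of their squared degrees is at most $(d+2)n/k$. Any other edge has an endpoint whose cluster is still small, and a branching process bounds the time for which a cluster can stay small. The choice $k=\lfloor d/3\rfloor$ proves Theorem~\ref{thm:bounded}.

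\medskip
\noindent\textbf{The optimal constants.}
Here we use two thresholds, about $\log d$ and $(1-\varepsilon)d$. Below the first, the clusters of the three vertices of a path of length two grow almost independently. The contribution $\kappa$ is then an integral over three independent variables. Edges between the thresholds are few and their degrees have bounded fourth moment, so they contribute $o(1)$. Edges above the second threshold contribute at most $1/(1-\varepsilon)+o(1)$. A vertex incident to $d$ bridges shows that this last term cannot be removed.

\medskip
\noindent\textbf{Negative correlation.}
Small clusters alone give every edge probability at least $(2-o(1))/d$. If an edge is not much more likely than this, then its endpoints are almost always connected once both lie in large clusters. We transfer this property to the two ends of a path of length two. The local computation then gives the whole joint probability.

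\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:split} contains the deterministic decomposition. Section~\ref{sec:moment} collects the percolation estimates and proves Theorems~\ref{thm:bounded} and~\ref{thm:sharp}. Section~\ref{sec:NC} proves Theorem~\ref{thm:NC} and Corollary~\ref{cor:NC}.

\section{Splitting the tree by the size of a merge}\label{sec:split}

From now on $G=(V,E)$ is connected and $d$-regular, and $n=|V|\ge d+1$. For a subgraph $H$ of $G$ and $p\in[0,1]$, let $H_p$ consist of the vertices of $H$ and its edges of weight less than $p$. These edges are called \emph{open}. Let $C_H(u,p)$ be the vertex set of the component of $u$ in $H_p$.

We use two standard facts about the MST; see \cite[Chapter 11]{LP}. An edge $e=xy$ belongs to $\cT$ if and only if $y\notin C_G(x,U_e)$. Also, $G_p$ and $\cT_p$ have the same components as vertex sets.

Since $\sum_vD_v=2(n-1)$, counting ordered pairs of tree edges at each vertex gives, as in \cite[Lemma 2.1]{TZ},
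\begin{equation}\label{eq:wedge}
\bbE[D_X^2]=2-\frac2n+\frac1n\sum_{x\in V}\ \sum_{\substack{y,z\sim x\\ y\ne z}}\bbP[xy,xz\in\cT].
\end{equation}

\begin{definition}
The \emph{merge size} of $e=xy\in\cT$ is $\min\{|C_G(x,U_e)|,|C_G(y,U_e)|\}$. Let $\cT^{<k}$ and $\cT^{\ge k}$ be the spanning forests formed by the tree edges of merge size less than $k$ and at least $k$, respectively. Their degrees at $v$ are denoted by $D_v^{<k}$ and $D_v^{\ge k}$.
\end{definition}

The next inequality is taken from \cite[Section 4]{TZ}. We include a proof.

\begin{lemma}\label{lem:forest}
A forest $F$ with $m$ edges and maximum degree at most $d$ satisfies $\sum_v\deg_F(v)^2\le(d+2)m$.
\end{lemma}

\begin{proof}
For $1\le j\le d$ we have $j^2\le(d+1)j-d$. Sum this over the non-isolated vertices, of which there are at least $m$. The result is at most $2(d+1)m-dm$.
\end{proof}

Counts of large percolation clusters are also used to estimate the total weight of the MST on regular graphs \cite{BFM,FRT}. We need the following version.

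\begin{lemma}\label{lem:large}
Let $1\le k\le n$. Every component of $\cT^{<k}$ has at least $k$ vertices. Consequently,
\begin{equation}\label{eq:large}
\bbE\big[D_X^{\ge k}\big]\le\frac2k,\qquad \bbE\big[(D_X^{\ge k})^2\big]\le\frac{d+2}{k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the vertex set of a component of $\cT^{<k}$. We may assume $K\ne V$. Let $e$ be the lightest edge of $\cT$ leaving $K$, and let $x$ be its endpoint in $K$. No edge of $\cT_{U_e}$ leaves $K$, so $C_G(x,U_e)\subset K$. Since $e\in\cT^{\ge k}$, we get $|K|\ge k$.

Thus $\cT^{<k}$ has at most $n/k$ components, and $\cT^{\ge k}$ has fewer than $n/k$ edges. This gives the first bound, and Lemma~\ref{lem:forest} gives the second.
\end{proof}

\section{The second moment on regular graphs}\label{sec:moment}

In this section we estimate the edges of small merge size and combine the result with Lemma~\ref{lem:large}. All limits are taken as $d\to\infty$. They are proved along arbitrary sequences of graphs and marked vertices, and are therefore uniform in these choices.

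\subsection{Preliminaries}

\subsubsection{Poisson branching processes}

Let $\theta(t)$ be the survival probability of a Galton--Watson process with Poisson$(t)$ offspring. It is continuous, vanishes on $[0,1]$, and satisfies $1-\theta(t)=e^{-t\theta(t)}$. Its restriction to $(1,\infty)$ has inverse
\[
\lambda(u)=\frac{-\log(1-u)}{u},\qquad 0<u<1.
\]
Let $\xi_1,\xi_2,\xi_3$ be independent with distribution function $\theta$. They are the images under $\lambda$ of independent uniform variables, so all their moments are finite. Put $M_j:=\bbE[(\xi_1\vee\xi_2)^j]$. Then
\begin{equation}\label{eq:M}
M_1=\int_0^\infty(1-\theta(t)^2)\,dt=\int_0^12u\lambda(u)\,du=2,\qquad
M_2=\int_0^1\frac{2\log^2(1-u)}u\,du=4\zeta(3).
\end{equation}

For $a=(a_1,a_2,a_3)\in[0,\infty)^3$, define the planar region
\begin{align*}
R(a):={}&\{(s,t):0<s<t,\ s\le a_1\vee a_2,\ t\le a_3\vee(a_1\wedge a_2)\}\\
&\cup\{(s,t):0<t<s,\ t\le a_1\vee a_3,\ s\le a_2\vee(a_1\wedge a_3)\}.
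\end{align*}
Let $b\le c$ be the two largest coordinates of $a$. Up to the diagonal, $R(a)$ is $(0,b]^2$, $(0,c]\times(0,b]$ or $(0,b]\times(0,c]$, according as the largest coordinate is $a_1$, $a_2$ or $a_3$. In particular, its area $|R(a)|$ is continuous in $a$ and at most $c^2$.

\begin{lemma}\label{lem:area}
For $\xi=(\xi_1,\xi_2,\xi_3)$ we have $\bbE|R(\xi)|=w$.
\end{lemma}

\begin{proof}
Let $b\le c$ be the two largest coordinates of $\xi$. By symmetry, $\bbE|R(\xi)|=\frac13\bbE[b^2]+\frac23\bbE[bc]$. Set
\[
J:=\int_0^1\frac{(1-u)\log^2(1-u)}{u}\,du=\sum_{j\ge1}\int_0^1v^j\log^2v\,dv=2\zeta(3)-2 .
\]
The two largest of three independent uniform variables have density $6u$ on $\{0<u<v<1\}$. Hence $\bbE[b^2]=\int_0^16u(1-u)\lambda(u)^2\,du=6J$, and
\[
\bbE[bc]=6\int_0^1\lambda(v)\big(v+(1-v)\log(1-v)\big)\,dv=6-6J .
\]
Therefore $\bbE|R(\xi)|=4-2J=8-4\zeta(3)$.
\end{proof}

\subsubsection{Small percolation clusters}

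For a subgraph $H$, a vertex $u$ of $H$ and an integer $k\ge2$, let
\[
\sigma_u=\sigma_u(H,k):=\max\{p\in[0,1]:|C_H(u,p)|<k\}.
\]
The maximum exists because open edges are defined by a strict inequality. For $p\in[0,1]$, we have $|C_H(u,p)|<k$ exactly when $p\le\sigma_u$. Each $\sigma_u$ is a nondecreasing function of the weights. We will use Harris's inequality \cite{Harris}: increasing events of independent variables are positively correlated, and so are decreasing events.

\begin{lemma}\label{lem:cluster}
Let $H$ have minimum degree at least $\Delta$, let $k\ge 2$, and let $p\in[0,1]$.
\begin{enumerate}
\item[(1)] If $m:=\Delta-k+2\ge1$, then $\bbP[|C_H(u,p)|<k]\le1-\theta(mp)$. Thus $m\sigma_u$ is stochastically dominated by $\xi_1$.
\item[(2)] For $v\ne u$, we have $\bbP[|C_H(u,p)|<k,\ v\in C_H(u,p)]\le kp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start with $u$ as the only discovered vertex. Repeat the following step while fewer than $k$ vertices are discovered and some discovered vertex is unprocessed. Take such a vertex. At most $k-2$ of its neighbors are discovered, so we can choose $m$ undiscovered neighbors. Inspect the edges to them, declare the far ends of the open ones discovered, and mark the vertex processed.

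No edge is inspected twice, since every previously inspected edge has a processed endpoint. The numbers of new vertices are thus independent $\mathrm{Bin}(m,p)$ variables. If $|C_H(u,p)|<k$, the corresponding Galton--Watson process dies out. Its offspring generating function satisfies $(1-p+ps)^m\le e^{-mp(1-s)}$ on $[0,1]$, so its extinction probability is at most $1-\theta(mp)$.

For (2), the event implies that $C_{H-v}(u,p)$ has fewer than $k$ vertices and is joined to $v$ by an open edge. Condition on this cluster and take a union bound over the fewer than $k$ possible edges.
\end{proof}

For the rest of the paper we put $\ell:=\lceil\log d\rceil$.

\begin{lemma}\label{lem:indep}
Suppose that all degrees of $H$ lie in $[d-2,d]$, and let $u_1,u_2,u_3$ be distinct vertices of $H$. With $\sigma_u=\sigma_u(H,\ell)$, the vector $(d\sigma_{u_1},d\sigma_{u_2},d\sigma_{u_3})$ converges in distribution to $\xi$.
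\end{lemma}

\begin{proof}
Fix $t_1,t_2,t_3\ge0$. Put $p_i=t_i/d$ and $A_i=\{|C_H(u_i,p_i)|<\ell\}$. It suffices to show that $\bbP[A_1\cap A_2\cap A_3]\to\prod_i(1-\theta(t_i))$.

The size of $C_H(u_i,p_i)$ is dominated by the total progeny of a Galton--Watson process with $\mathrm{Bin}(d,p_i)$ offspring. Hence, for each fixed $j$, the lower limit of $\bbP[A_i]$ is at least the probability that a Poisson$(t_i)$ process has fewer than $j$ individuals. Letting $j\to\infty$ gives $\liminf\bbP[A_i]\ge1-\theta(t_i)$. Harris's inequality now gives the lower bound.

For the upper bound, reveal in turn
\[
K_1=C_H(u_1,p_1),\qquad K_2=C_{H-K_1}(u_2,p_2),\qquad K_3=C_{H-K_1-K_2}(u_3,p_3).
\]
Stop if a revealed set has at least $\ell$ vertices or contains a later $u_j$. At each stage, the weights in the remaining graph are still independent and uniform, and its minimum degree is at least $d-2\ell$.

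On $A_1\cap A_2\cap A_3$, every revealed set has fewer than $\ell$ vertices. By Lemma~\ref{lem:cluster}(2), the probability that such a set contains a later $u_j$ is at most $\ell(2p_1+p_2)$. Lemma~\ref{lem:cluster}(1) therefore gives
\[
\bbP[A_1\cap A_2\cap A_3]\le\prod_{i=1}^3\big(1-\theta((d-3\ell)p_i)\big)+\ell(2p_1+p_2).
\]
The right-hand side has the required limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

We first bound the factorial moments of the degrees in $\cT^{<k}$. Write $(a)_j=a(a-1)\cdots(a-j+1)$.

\begin{lemma}\label{lem:small}
Let $j\ge1$ and $k\ge2$ satisfy $m:=d-j-k+2\ge1$. Then for every vertex $x$,
\[
\bbE\big[(D_x^{<k})_j\big]\le(d/m)^jM_j .
\]
\end{lemma}

\begin{proof}
Fix distinct edges $e_i=xy_i$, $1\le i\le j$. Let $H$ be obtained by deleting them, and put $\sigma_u=\sigma_u(H,k)$. Clusters of $H$ are contained in those of $G$, so $e_i\in\cT^{<k}$ implies $U_{e_i}\le\sigma_x\vee\sigma_{y_i}$. The variables $\sigma_u$ are independent of the deleted weights. Hence
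\[
\bbP[e_1,\dots,e_j\in\cT^{<k}]\le\bbE\Big[\prod_{i=1}^j(\sigma_x\vee\sigma_{y_i})\Big].
\]
The graph $H$ has minimum degree at least $d-j$. By Harris's inequality and Lemma~\ref{lem:cluster}(1), we have $\bbP[\sigma_x\vee\sigma_{y_i}<p]\ge\theta(mp)^2$ for all $p\ge0$. So $m(\sigma_x\vee\sigma_{y_i})$ is dominated by $\xi_1\vee\xi_2$, and H\"older's inequality bounds the expectation above by $M_j/m^j$. There are at most $d^j$ ordered choices of the edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
If $d\le30$, Lemma~\ref{lem:forest} applied to $\cT$ gives $\bbE[D_X^2]\le(d+2)(n-1)/n<32$.

Let $d\ge31$ and $k=\lfloor d/3\rfloor$. For $j\in\{1,2\}$, the number $m$ in Lemma~\ref{lem:small} is at least $2d/3$. By \eqref{eq:M} and \eqref{eq:large},
\[
\bbE\big[(D_X^{<k})^2\big]\le\tfrac32M_1+\tfrac94M_2=3+9\zeta(3)<13.82,\qquad
\bbE\big[(D_X^{\ge k})^2\big]\le\frac{3(d+2)}{d-2}\le\frac{99}{29}<3.42 .
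\]
Minkowski's inequality gives $\bbE[D_X^2]\le(\sqrt{13.82}+\sqrt{3.42})^2<32$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The theorem follows from three propositions. The first describes the contribution of small clusters. The second shows that any excess over $\kappa$ comes from merges of size close to $d$ or larger. The third provides the examples.

\begin{proposition}\label{prop:local}
Uniformly over connected $d$-regular graphs and pairs of adjacent edges $e,f$,
\begin{align}
d\,\bbP[e\in\cT]&\ge2-o(1),\label{eq:one}\\
d^2\,\bbP[e,f\in\cT]&\ge w-o(1),\label{eq:two-lower}\\
d^2\,\bbP[e,f\in\cT^{<\ell}]&\le w+o(1).\label{eq:two-upper}
\end{align}
\end{proposition}

\begin{proposition}\label{prop:upper}
Fix $\varepsilon\in(0,1)$ and let $h=\lceil(1-\varepsilon)d\rceil$. Uniformly over connected $d$-regular graphs,
\[
\bbE[D_X^2]\le\kappa+\bbE\big[(D_X^{\ge h})^2\big]+o(1).
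\]
\end{proposition}

\begin{proposition}\label{prop:example}
For each $\alpha\in[0,1]$ there are connected regular graphs of diverging degree along which $\bbE[D_X^2]\to\kappa+\alpha$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound in \eqref{eq:sharp} follows from \eqref{eq:wedge} and \eqref{eq:two-lower}. Proposition~\ref{prop:upper} and \eqref{eq:large} give $\limsup\bbE[D_X^2]\le\kappa+1/(1-\varepsilon)$ for every $\varepsilon\in(0,1)$, which proves the upper bound. The last assertion is Proposition~\ref{prop:example}.
\end{proof}

\subsubsection{The contribution of small clusters}

Let $e=xy$ and $f=xz$, and let $H=G-e-f$. Put $\sigma_u=\sigma_u(H,\ell)$ and $\sigma=(\sigma_x,\sigma_y,\sigma_z)$. For distinct $s,t>0$ define
\[
g_d(s,t):=\bbP[e,f\in\cT\mid U_e=s/d,\ U_f=t/d],\qquad g(s,t):=\bbP[(s,t)\in R(\xi)],
\]
with $g_d(s,t)=0$ when $s\vee t\ge d$. By Fubini's theorem and Lemma~\ref{lem:area},
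\begin{equation}\label{eq:integrals}
d^2\,\bbP[e,f\in\cT]=\iint g_d,\qquad \iint g=w .
\end{equation}
The variables $\xi_i$ have no atoms, so Lemma~\ref{lem:indep} gives, for fixed $s\ne t$,
\begin{equation}\label{eq:region}
\bbP[(s,t)\in R(d\sigma)]\longrightarrow g(s,t).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Call a cluster \emph{small} if it has fewer than $\ell$ vertices.

For \eqref{eq:one}, condition on $U_e=s/d$ and consider $(G-e)_{s/d}$. The edge $e$ belongs to $\cT$ if one endpoint has a small cluster that misses the other endpoint. By Lemmas~\ref{lem:cluster}(2) and~\ref{lem:indep}, the probability of this tends to $1-\theta(s)^2$. Fatou's lemma and \eqref{eq:M} give \eqref{eq:one}.

For \eqref{eq:two-lower}, condition on $U_e=s/d$ and $U_f=t/d$. By symmetry we may assume $s<t$. By Lemma~\ref{lem:cluster}(2), outside an event of probability at most $12\ell t/d$, no small cluster of $H_{s/d}$ or $H_{t/d}$ contains two of $x,y,z$. Suppose that this holds and that $(s,t)\in R(d\sigma)$.

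One of $x,y$ then has a small cluster in $H_{s/d}$. As $f$ is heavier than $e$, it follows that $e\in\cT$. In $H_{t/d}$, either the cluster of $z$ is small, or the clusters of both $x$ and $y$ are small. In both cases $z$ is not connected to $\{x,y\}$ in $H_{t/d}$, so $f\in\cT$. Thus \eqref{eq:region} gives $\liminf g_d(s,t)\ge g(s,t)$. Fatou's lemma and \eqref{eq:integrals} prove \eqref{eq:two-lower}.

For \eqref{eq:two-upper}, suppose that $e,f\in\cT^{<\ell}$ and $U_e<U_f$. As in Lemma~\ref{lem:small}, we have $U_e\le\sigma_x\vee\sigma_y$. One of $C_G(z,U_f)$ and $C_G(x,U_f)$ is small, and the latter contains both $C_H(x,U_f)$ and $C_H(y,U_f)$. Hence $U_f\le\sigma_z\vee(\sigma_x\wedge\sigma_y)$. The case $U_f<U_e$ is symmetric, so $(U_e,U_f)\in R(\sigma)$ in either case. Since $\sigma$ is independent of $(U_e,U_f)$,
\[
d^2\,\bbP[e,f\in\cT^{<\ell}]\le\bbE|R(d\sigma)| .
\]
By Lemma~\ref{lem:cluster}(1), the coordinates of $d\sigma$ have bounded third moments. So $|R(d\sigma)|$ is uniformly integrable, and its mean tends to $w$ by Lemmas~\ref{lem:area} and~\ref{lem:indep}.
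\end{proof}

\subsubsection{The upper bound}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $d$ large enough that $\ell<h$. Write
\[
A=D_X^{<\ell},\qquad S=D_X^{<h},\qquad B=S-A,\qquad L=D_X^{\ge h},
\]
so that $D_X=S+L$. For $j\le4$ and large $d$ we have $d-j-h+2\ge\varepsilon d/2$. Lemma~\ref{lem:small} thus gives $\bbE[S^4]\le C_\varepsilon$, where $C_\varepsilon$ depends only on $\varepsilon$.

Since $\bbE[A]\le\bbE[D_X]\le2$, the estimate \eqref{eq:two-upper} yields $\bbE[A^2]\le\kappa+o(1)$. Next, $0\le B\le\min\{S,D_X^{\ge\ell}\}$. H\"older's inequality and \eqref{eq:large} give
\[
\bbE[B^2]\le\bbE[B]^{2/3}\,\bbE[B^4]^{1/3}\le(2/\ell)^{2/3}C_\varepsilon^{1/3}=o(1).
\]
By Minkowski's inequality, $\bbE[S^2]\le\kappa+o(1)$.

For the cross term we use $L\le d$ and \eqref{eq:large}:
\[
\bbE[SL]\le\sqrt d\,\bbE[L]+d\,\bbE\big[S\mathbf 1_{\{S>\sqrt d\}}\big]\le\frac{2\sqrt d}{h}+\frac{C_\varepsilon}{\sqrt d}=o(1).
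\]
Expanding $(S+L)^2$ completes the proof.
\end{proof}

\subsubsection{Attaining every value in the interval}

We attach dense blocks to one vertex by bridges, as in the extremal example for uniform spanning trees in \cite{TZ}. Here the size of the blocks is a free parameter.

\begin{example}\label{ex:hub}
Let $d\ge3$ and $q\ge d+2$ be odd. On $\mathbb Z/q\mathbb Z$, join distinct vertices at circular distance at most $(d-1)/2$. Add the matching
\[
\big\{\{i,\,i+(q-1)/2\}:1\le i\le(q-1)/2\big\}.
\]
These edges are new, because $(q-1)/2>(d-1)/2$. The resulting block is connected, the vertex $0$ has degree $d-1$, and all other vertices have degree $d$. Take $d$ disjoint blocks and join their vertices $0$ to one new vertex $o$. This gives a connected $d$-regular graph with $n=dq+1$ vertices.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Use Example~\ref{ex:hub} with $d\to\infty$ through odd values. Choose $q$ so that $d/q\to\alpha$ and $q=o(d^2)$. Then $d^2/n\to\alpha$.

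The edges at $o$ are bridges, so the term $x=o$ of the double sum in \eqref{eq:wedge} equals $d(d-1)$. By \eqref{eq:two-lower}, every other vertex contributes at least $w-o(1)$. Hence $\liminf\bbE[D_X^2]\ge\kappa+\alpha$.

For the reverse inequality, let $h=\lceil d/2\rceil$ and $v\ne o$. Distinct edges of $\cT^{\ge h}$ at $v$ lead to distinct components of $\cT-v$. Each of these contains a component of $\cT^{<h}$, and so has at least $h$ vertices by Lemma~\ref{lem:large}. At most one of them contains $o$, and the others lie in the block of $v$. Therefore $D_v^{\ge h}\le1+q/h$, and \eqref{eq:large} gives
\[
\bbE\big[(D_X^{\ge h})^2\big]\le\frac{d^2}n+\Big(1+\frac qh\Big)\frac2h=\alpha+o(1).
\]
Proposition~\ref{prop:upper} with $\varepsilon=1/2$ finishes the proof.
\end{proof}

\section{Negative correlation of adjacent edges}\label{sec:NC}

In this section we show that \eqref{eq:two-lower} is asymptotically exact whenever \eqref{eq:one} is asymptotically exact for both edges. We keep the notation $e=xy$, $f=xz$, $H=G-e-f$, $\sigma$, $g_d$ and $g$.

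\subsection{Preliminaries}

For $v\in\{y,z\}$, define the connection time
\[
\tau_v:=\max\{p\in[0,1]:v\notin C_H(x,p)\}.
\]
Second moment estimates for such bottleneck times also underlie the universal correlation bound of Gupta \cite{Gupta}.

\begin{lemma}\label{lem:tau}
For $v\in\{y,z\}$ and $j\ge1$, we have $\bbE[\tau_v^j]\le j!\,\bbE[\tau_v]^j$. Moreover, with $\pi=\bbP[xv\in\cT]$,
\[
\bbE[\tau_v]\le\pi+4\pi^2 .
\]
\end{lemma}

\begin{proof}
By symmetry take $v=y$, and put $F(p)=\bbP[\tau_y\ge p]$. If $p+p'\le1$, the union of independent copies of $H_p$ and $H_{p'}$ is a percolation with parameter at most $p+p'$. When $x$ and $y$ are separated in the union, they are separated in both copies. Thus $F(p+p')\le F(p)F(p')$. This also holds for $p+p'>1$, where the left side vanishes. Consequently,
\[
\frac{\bbE[\tau_y^j]}{j!}=\int_{[0,\infty)^j}F(p_1+\dots+p_j)\,dp_1\cdots dp_j\le\bbE[\tau_y]^j .
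\]
If $U_e<\tau_y\wedge U_f$, then $e\in\cT$. Hence $\pi\ge\bbE[\tau_y-\tau_y^2/2]\ge\bbE[\tau_y]/2$. It follows that $\bbE[\tau_y]\le\pi+\bbE[\tau_y]^2\le\pi+4\pi^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:NC}}

Consider a sequence of graphs and adjacent edges with $d\to\infty$ and
\begin{equation}\label{eq:hyp}
\limsup d\,\bbP[e\in\cT]\le2,\qquad\limsup d\,\bbP[f\in\cT]\le2 .
\end{equation}
Call a vertex \emph{large} in a percolation configuration if its cluster has at least $\ell$ vertices. Let $B_{uv}(t)$ be the event that $u$ and $v$ are both large in $H_{t/d}$ but lie in different clusters.

\begin{proposition}\label{prop:unique}
Under \eqref{eq:hyp}, the probabilities of $B_{xy}(t)$, $B_{xz}(t)$ and $B_{yz}(t)$ tend to $0$ for every fixed $t>0$.
\end{proposition}

\begin{proof}
Put $F_d(t)=\bbP[d\tau_y\ge t]$. For $t\le d$, this is the probability that $x$ and $y$ are separated in $H_{t/d}$. Split this event according to whether both vertices are large. Lemmas~\ref{lem:cluster}(2) and~\ref{lem:indep} give
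\begin{equation}\label{eq:F}
F_d(t)=1-\theta(t)^2+\bbP[B_{xy}(t)]+o(1).
\end{equation}
On the other hand, $\int_0^\infty F_d=d\,\bbE[\tau_y]\le2+o(1)$ by Lemma~\ref{lem:tau} and \eqref{eq:hyp}.

Suppose that $\bbP[B_{xy}(t_0)]\ge3\eta>0$ along a subsequence, for some $t_0>0$. The function $F_d$ is nonincreasing and $\theta$ is continuous. So there is $\gamma\in(0,t_0)$ such that, eventually along the subsequence, $F_d\ge1-\theta^2+\eta$ on $(t_0-\gamma,t_0)$. At all other points, \eqref{eq:F} gives $\liminf F_d\ge1-\theta^2$. By Fatou's lemma and \eqref{eq:M}, we get $\liminf\int F_d\ge2+\eta\gamma$ along the subsequence, a contradiction. This proves the claim for $B_{xy}(t)$, and the same argument applies to $B_{xz}(t)$.

It remains to treat $B_{yz}(t)$. If $t\le1$, the probability that $y$ is large tends to $\theta(t)=0$. So let $t>1$ and $p=t/d$. If $B_{yz}(t)$ occurs and $x$ is large, then $B_{xy}(t)$ or $B_{xz}(t)$ occurs. Therefore
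\begin{equation}\label{eq:xlarge}
\bbP[B_{yz}(t),\ x\text{ is large in }H_p]\longrightarrow0 .
\end{equation}
Let $B'$ be the event that $y$ and $z$ are large and separated in $(G-x)_p$. If $B_{yz}(t)$ occurs and $x$ is not large, then the clusters of $y$ and $z$ avoid $x$, so $B'$ occurs. It thus suffices to show that $\bbP[B']\to0$.

Let $N$ count the neighbors of $x$, other than $y$ and $z$, that are large in $(G-x)_p$. Lemma~\ref{lem:indep} applies to $G-x$. It shows that one given vertex is large with probability $\theta(t)+o(1)$, and two distinct given vertices are both large with probability $\theta(t)^2+o(1)$, uniformly. By Chebyshev's inequality, $N/d\to\theta(t)$ in probability.

Now condition on $(G-x)_p$. Consider the event that $x$ has exactly one edge in $H_p$, and that this edge leads to a vertex counted by $N$. Its conditional probability is
\[
Q:=Np(1-p)^{d-3},
\]
which converges in probability to $t\theta(t)e^{-t}>0$. On this event $x$ is large and creates no new connection between other vertices. Hence $\bbE[Q\mathbf 1_{B'}]$ is at most the probability in \eqref{eq:xlarge}. It follows that $\bbP[B']\to0$.
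\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NC}]
If the theorem failed for some $\varepsilon$, there would be a sequence with $d\to\infty$ that satisfies \eqref{eq:hyp} and along which $\rho(e,f)$ stays away from $2-\zeta(3)=w/4$. By \eqref{eq:one}, both $d\,\bbP[e\in\cT]$ and $d\,\bbP[f\in\cT]$ tend to $2$. In view of \eqref{eq:two-lower} and \eqref{eq:integrals}, we reach a contradiction once we show that $\limsup\iint g_d\le w$.

Fix $s<t$ and condition on $U_e=s/d$ and $U_f=t/d$. Suppose that $(s,t)\notin R(d\sigma)$ and that none of $B_{xy}(s)$, $B_{xz}(t)$, $B_{yz}(t)$ occurs. There are two possibilities.
\begin{itemize}
\item Both $x$ and $y$ are large in $H_{s/d}$. They are then connected in $H_{s/d}$, so $e\notin\cT$.
\item The vertex $z$ and one of $x,y$ are large in $H_{t/d}$. Then $z$ is connected to $x$ in $H_{t/d}+e$, so $f\notin\cT$.
\end{itemize}
By Proposition~\ref{prop:unique} and \eqref{eq:region}, we obtain $\limsup g_d(s,t)\le g(s,t)$. The case $t<s$ is symmetric.

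Finally, $e,f\in\cT$ forces $U_e\le\tau_y$ and $U_f\le\tau_z$. Lemma~\ref{lem:tau} with $j=3$ and Markov's inequality give
\[
g_d(s,t)\le\min\{1,\ C(s\vee t)^{-3}\}
\]
with $C$ independent of $d$. This function is integrable on $(0,\infty)^2$. The reverse Fatou lemma yields $\limsup\iint g_d\le\iint g=w$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:NC} and further remarks}

\begin{proof}[Proof of Corollary~\ref{cor:NC}]
The average of $\bbP[e\in\cT]$ over all edges is $2(n-1)/(nd)<2/d$. In an edge-transitive graph every edge has this probability, so Theorem~\ref{thm:NC} applies to every adjacent pair. It gives $\rho(e,f)\to2-\zeta(3)<1$ and $d^2\,\bbP[e,f\in\cT]\to w$, uniformly. With \eqref{eq:wedge}, this proves (1).

For (2), take $\delta$ from Theorem~\ref{thm:NC} with $\varepsilon=1/5$. By \eqref{eq:one}, every edge satisfies $d\,\bbP[e\in\cT]\ge2-\eta_d$, where $\eta_d\ge0$ and $\eta_d\to0$. The average of these numbers is less than $2$, so the proportion of edges with $d\,\bbP[e\in\cT]>2+\delta$ is at most $\eta_d/\delta$. Every edge is adjacent to exactly $2(d-1)$ others. Hence at most a proportion $2\eta_d/\delta$ of the adjacent pairs contain such an edge. For large $d$, all remaining pairs have $\rho<2-\zeta(3)+1/5<1$.
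\end{proof}

\noindent\textbf{Remarks.}
The exponent in Theorem~\ref{thm:bounded} cannot be increased. In Example~\ref{ex:hub} with $q=d+2$, the vertex $o$ alone gives $\bbE[D_X^r]\ge d^r/(d+1)^2$, which is unbounded for every $r>2$.

Theorem~\ref{thm:sharp} identifies the best constant only in the limit of large degree. For the supremum of $\bbE[D_X^2]$ over all connected regular graphs, our results give the range $[11-4\zeta(3),\,32]$. We leave its exact value open.

\begin{question}
Does every connected regular graph satisfy $\bbE[D_X^2]<11-4\zeta(3)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aldous}
D.~Aldous.
A random tree model associated with random graphs.
\emph{Random Structures Algorithms}, 1:383--402, 1990.

\bibitem{BFM}
A.~Beveridge, A.~Frieze and C.~McDiarmid.
Random minimum length spanning trees in regular graphs.
\emph{Combinatorica}, 18:311--333, 1998.

\bibitem{FRT}
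A.~Frieze, M.~Ruszink\'o and L.~Thoma.
A note on random minimum length spanning trees.
\emph{Electron. J. Combin.}, 7:R41, 2000.

\bibitem{Gupta}
A.~Gupta.
Pairwise edge correlations in random minimum spanning trees: a universal bound and complete-graph negative correlation.
arXiv:2608.06816, 2026.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{LPS}
R.~Lyons, Y.~Peres and O.~Schramm.
Minimal spanning forests.
\emph{Ann. Probab.}, 34:1665--1692, 2006.

\bibitem{Mak}
L.~Makowiec.
Fixed forests in the minimum spanning tree and cubic volume growth.
arXiv:2608.10654, 2026.

\bibitem{NP}
A.~Nachmias and Y.~Peres.
The local limit of uniform spanning trees.
\emph{Probab. Theory Related Fields}, 182:1133--1161, 2022.

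\bibitem{NT}
A.~Nachmias and P.~Tang.
The wired minimal spanning forest on the Poisson-weighted infinite tree.
\emph{Ann. Appl. Probab.}, 34, 2024.

\bibitem{TZ}
P.~Tang and Z.~Zhang.
From second moments to pairwise negative correlation: applications to minimal and uniform spanning trees.
arXiv:2605.01444, 2026.

\end{thebibliography}

\end{document}
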